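\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\lat}{\mathcal L}
\newcommand{\Norm}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The critical scale for a point scatterer]{The critical scale of equidistribution for a point scatterer on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

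\begin{abstract}
Almost all new eigenfunctions of a point scatterer on a flat two-dimensional torus are known to be uniformly distributed in configuration space. We determine how far this persists on shrinking discs. For every flat torus and every fixed coupling, the critical radius at energy $\lambda$ is $(\log\lambda)^{\kappa+o(1)}/\sqrt\lambda$. Here $\kappa=\frac12\log 2$ if the torus is rational, and $\kappa=\max(0,\log 2-1/\beta)$ if it is irrational, where $\beta$ measures exponentially good rational approximations to the torus. When $\beta<1/\log 2$, in particular for all Diophantine tori, equidistribution holds on all discs that are large compared with the wavelength, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Berry's picture of chaotic wave functions \cite{Berry} suggests that their mass is evenly spread not only over fixed sets, but over all balls that are large compared with the wavelength $\lambda^{-1/2}$, the Planck scale. In this paper we test this prediction on the point scatterer on a flat torus, a model lying between integrability and chaos which goes back to \v Seba \cite{Seba}. We find the scale at which equidistribution breaks down, for every torus.

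Let $\TT^2=\R^2/2\pi\lat_0$, where $\lat_0$ is any unimodular lattice, and let $\lat$ be the dual lattice. We place the scatterer at the origin. The formal operator $-\Delta+\mathrm{const}\cdot\delta_0$ is realized as a self-adjoint extension depending on a phase $\phi\in(-\pi,\pi)$, which we keep fixed; see \cite{RU}. Apart from eigenvalues of the Laplacian, its spectrum consists of the set $\Lambda$ of zeros of
\begin{equation}\label{F}
F(z)=\sum_{\xi\in\lat}\Big(\frac1{|\xi|^2-z}-\frac{|\xi|^2}{|\xi|^4+1}\Big)-c_0\tan\frac\phi2,
\qquad c_0=\sum_{\xi\in\lat}\frac1{|\xi|^4+1}.
\end{equation}
The new eigenfunction attached to $\lambda\in\Lambda$ is
\[
G_\lambda(x)=\sum_{\xi\in\lat}\frac{e^{i\langle\xi,x\rangle}}{|\xi|^2-\lambda},\qquad g_\lambda=\frac{G_\lambda}{\|G_\lambda\|},
\]
with the $L^2$-norm taken for the uniform probability measure. We regard $g_\lambda$ as a periodic function on $\R^2$ and put
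\[
\E_\lambda(R)=\sup_{y\in\R^2}\ \sup_{r\ge R/\sqrt\lambda}\ \Big|\frac1{\pi r^2}\int_{B(y,r)}g_\lambda(x)^2\,dx-1\Big| .
\]
We say that \emph{equidistribution holds at $R=R(\lambda)$ wavelengths} if $\E_\lambda(R(\lambda))\to0$ along a subset of density one in $\Lambda$. The \emph{critical exponent} $\kappa$ is the infimum of those $k>0$ for which equidistribution holds at $(\log\lambda)^k$ wavelengths.

In a basis of $\lat$, the form $|\xi|^2$ is a multiple of $m_1^2+\alpha_1m_1m_2+\alpha_2m_2^2$. The torus is \emph{rational} if $\alpha=(\alpha_1,\alpha_2)\in\Q^2$. For an irrational torus we set
\[
\beta=\sup\big\{b\ge0:\ \operatorname{dist}(q\alpha,\Z^2)<\exp(-q^b)\text{ for infinitely many }q\ge1\big\}.
\]
Thus $0\le\beta\le\infty$, and we use the conventions $1/0=\infty$, $1/\infty=0$.

\begin{theorem}\label{main}
Fix $\phi\in(-\pi,\pi)$ and a flat torus $\TT^2$.
\begin{enumerate}
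\item If $\TT^2$ is rational, then $\kappa=\frac12\log2$.
\item If $\TT^2$ is irrational, then $\kappa=\max(0,\log2-1/\beta)$.
\item If $\TT^2$ is irrational and $\beta<1/\log2$, then equidistribution holds at $R(\lambda)$ wavelengths for every function $R(\lambda)\to\infty$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}

We have $\beta=0$ for every Diophantine $\alpha$, so (iii) covers almost all tori and all irrational tori with algebraic $\alpha$. It also covers many Liouville tori. On a residual set of tori $\beta=\infty$. Every value $\kappa\in[0,\log 2]$ occurs, already among rectangular tori.

Part (iii) cannot be extended to bounded $R$, along any sequence of eigenvalues. Otherwise, rescaling around a point other than the scatterer and passing to a limit would give a real solution of $\Delta u+u=0$ on $\R^2$ such that $u^2$ has mean $1$ on every disc of radius at least $R$. The mean is analytic in the radius, so $u^2\equiv1$, which is absurd.

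Rudnick and Uebersch\"ar \cite{RU} proved that on a rectangular torus almost all $g_\lambda^2$ equidistribute against fixed observables. Their result follows from Theorem~\ref{main}. The closest work to ours is that of Yesha \cite{Yesha}, whose theorem gives the range $r>\lambda^{-1/2+\eps}$ on the square torus, and who notes that weaker results can be obtained on other rectangular tori. On the square torus there is also equidistribution in phase space \cite{KU1}, and there are exceptional sequences which do not equidistribute \cite{KR}. On Diophantine rectangular tori the eigenfunctions localize in momentum \cite{KU2}.

For the unperturbed Laplacian on the square torus, Lester and Rudnick \cite{LR} reached $r>\lambda^{-1/2+\eps}$. Granville and Wigman \cite{GW} showed that, for almost all energies, equidistribution holds for all eigenfunctions above the logarithmic exponent $1+\frac13\log2$ and fails for some below $\frac12\log2$. As in those papers, we reduce the problem to close pairs of lattice points.

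Here, however, $G_\lambda$ involves all lattice points, and an $L^2$ bound for its tail is too weak once it is divided by the area of the disc. We bound the tail locally, and the bound is just offset by the factor $\log\lambda$ in the size of $F$. This factor is also the reason why new eigenvalues clump with old ones \cite{RU2,KU2}. To count close pairs on an arbitrary torus we use the non-divergence theorem of Kleinbock and Margulis \cite{KM}. It shows that any excess of pairs is due to a single rational form, in the spirit of the work of Eskin, Margulis and Mozes \cite{EMM}. The exponent $\log 2-1/\beta$ then comes from comparing the class number of that form with $(\log\lambda)^{\log2}$. This threshold, and the use of class group characters to detect it, are familiar from \cite{BG,GS}.

We do not decide what happens exactly at the critical exponent in the cases not covered by (iii), and we do not treat strong coupling, where $\phi$ varies with $\lambda$.

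\section{The flat torus}\label{sec:torus}

\subsection{Basic setup}
Throughout, $X$ is large and
\[
\ell=\log\log X,\qquad H=\log X .
\]
Implied constants may depend on the torus, on $\phi$, and on fixed parameters such as $\eps$. ``Almost all $\lambda$'' means all but a proportion $o(1)$ of $\Lambda\cap[X,2X]$. We use Weyl's law in the form
\begin{equation}\label{weyl}
\#\{\xi\in\lat:|\xi|^2\le x\}=\pi x+O(\sqrt x+1).
\end{equation}

Let $\Norm$ be the set of \emph{norms} $|\xi|^2$, and $r_\lat(n)$ the multiplicity of $n\in\Norm$. Since $F$ increases between its poles, $\Lambda$ interlaces with $\Norm$.

On an irrational torus $r_\lat(n)\le4$. Indeed, applying a suitable $\Q$-linear map $\R\to\Q$ to the coefficients of $|\xi|^2$ gives a nonzero rational form which is constant on the lattice points of each circle. It is not proportional to $|\xi|^2$, so it takes each value at most four times on the circle. Together with the theorem of Bernays \cite{Bernays}, that a primitive positive definite integral form represents $\sim cx/\sqrt{\log x}$ integers up to $x$, this gives
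\begin{equation}\label{count}
\#(\Lambda\cap[X,2X])\asymp
\begin{cases}X,&\TT^2\text{ irrational},\\ X/\sqrt{\log X},&\TT^2\text{ rational}.\end{cases}
\end{equation}

\subsection{Rational approximants}
An \emph{approximant at height $X$} is a primitive positive definite integral quadratic form $Q$ on $\lat$, of discriminant $-D$, such that for some $t>0$
\[
D\le(\log X)^{25},\qquad \big|tQ(\xi)-|\xi|^2\big|\le X^{-1/5}|\xi|^2\quad(\xi\in\R^2).
\]
Then $t\asymp D^{-1/2}$. There is at most one approximant, since the ratios of the coefficients of $Q$ have denominator $O((\log X)^{13})$ and are determined up to $O(X^{-1/5})$. On a rational torus the approximant is a fixed form, with $tQ(\xi)=|\xi|^2$.

On an irrational torus, the first coefficient $q\asymp\sqrt D$ of $Q$ satisfies $\operatorname{dist}(q\alpha,\Z^2)\le X^{-1/6}$. Hence $q\to\infty$ with $X$, and
\begin{equation}\label{Dlower}
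\sqrt D\gg_b(\log X)^{1/b}\qquad\text{for every }b>\beta .
\end{equation}

\subsection{Close pairs}
From now on $\sqrt X/(\log X)^3\le\rho\le10\sqrt X$. For $Y\ge1$, let $\mathcal C(\rho,Y)$ be the set of pairs $(\xi,\eta)\in\lat^2$ with
\[
\xi\ne\pm\eta,\qquad |\xi|^2,|\eta|^2\le10X,\qquad|\xi-\eta|\le\rho,\qquad\big||\xi|^2-|\eta|^2\big|\le Y.
\]
We call a pair \emph{resonant} if the approximant $Q$ exists and $Q(\xi)=Q(\eta)$.

\begin{proposition}\label{pairs}
We have $\#\mathcal C(\rho,Y)\ll(Y+\log X)\rho\sqrt X$. The number of non-resonant pairs in $\mathcal C(\rho,Y)$ is $O(Y\rho\sqrt X)$.
\end{proposition}

We will use the following case of \cite[Theorem 5.2 and Proposition 3.2]{KM}. Let $E\subset\R^4$ be a fixed lattice and $\Theta_x\in SL_4(\R)$, $x\in\R$. Suppose that for every nonzero decomposable $\mathbf w\in\bigwedge^jE$, $1\le j\le4$, the coordinates of $\Theta_x\mathbf w$ are polynomials in $x$ of degree at most $2$, and $\sup_{|x|\le2}|\Theta_x\mathbf w|\ge c$. Then
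\begin{equation}\label{KMbound}
\operatorname{meas}\{|x|\le2:\ \Theta_xE\text{ has a nonzero vector of length}\le\delta\}\ll_c\delta^{1/2}.
\end{equation}

\begin{lemma}\label{primitive}
Let $A,B\gg1$, $T=AB$ and $\epsilon>0$. Let $\mathcal M$ be the set of pairs of primitive vectors $u,v\in\lat$ with $A\le|u|<2A$, $B\le|v|<2B$ and $|\langle u,v\rangle|\le\epsilon$. Then
\begin{equation}\label{trivial}
\#\mathcal M\ll\epsilon T+\min(A,B)^2 .
\end{equation}
If $\delta\ge\max(\epsilon^{1/4},T^{-1/2})$, then one of the following holds.
\begin{itemize}
\item[(a)] $\#\mathcal M\ll(\epsilon+\delta^{1/2})T$.
\item[(b)] All pairs in $\mathcal M$ are orthogonal for a primitive positive definite integral form $Q$ of discriminant $O(\delta^{-6})$, and for some $t>0$ we have $\big|tQ(\xi)-|\xi|^2\big|\ll\min(1/T,\epsilon T)|\xi|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $A\le B$. Non-parallel lattice vectors of length less than $2B$ make an angle $\gg B^{-2}$, and $v$ lies within an angle $O(\epsilon/T)$ of $u^\perp$. So each $u$ has $O(1+\epsilon B/A)$ partners, which proves \eqref{trivial}.

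For the second assertion we may assume that $\delta$ is small, that $\epsilon B\le A$, and that $\#\mathcal M>8$, since otherwise (a) holds. Each $u$ now has $O(1)$ partners. We count those $u$ with $|u_2|\le|u_1|$; the others are treated by interchanging the coordinates. Their slopes $u_2/u_1$ are $\gg1/T$ apart.

Let $E\subset M_2(\R)$ be the lattice spanned by the matrices $uv^{\mathsf T}$ with $u,v\in\lat$. Write $M_2(\R)=\R I\oplus\mathfrak{sl}_2$, and put
\[
\gamma_x=\begin{pmatrix}T^{-1/2}&0\\0&T^{1/2}\end{pmatrix}\begin{pmatrix}1&0\\-x&1\end{pmatrix},\qquad
\Theta_x=\delta^{-3}\oplus\delta\Ad(\gamma_x).
\]
If $(u,v)\in\mathcal M$ and $|x-u_2/u_1|\le1/T$, then $|u_2-xu_1|\ll A/T$ and $|v_1+xv_2|\ll B/T$. Hence $|\gamma_xu|\ll AT^{-1/2}$ and $|\gamma_x^{-\mathsf T}v|\ll BT^{-1/2}$. As the trace of $uv^{\mathsf T}$ is $\langle u,v\rangle$, we get
\[
|\Theta_x(uv^{\mathsf T})|\ll\delta^{-3}\epsilon+\delta\ll\delta .
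\]
These intervals of $x$ have bounded overlap, so \eqref{KMbound} gives (a) whenever its hypothesis holds.

On $\bigwedge^1,\dots,\bigwedge^4$ the map $\Theta_x$ acts respectively as
\[
\delta^{-3}\oplus\delta\Ad(\gamma_x),\qquad
\delta^{-2}\Ad(\gamma_x)\oplus\delta^2\Ad(\gamma_x),\qquad
\delta^3\oplus\delta^{-1}\Ad(\gamma_x),\qquad1 .
\]
For $Z\in\mathfrak{sl}_2$, the lower left entry of $\Ad(\gamma_x)Z$ is $T(Z_{21}-2xZ_{11}-x^2Z_{12})$. Therefore $\sup_{|x|\le2}|\Ad(\gamma_x)Z|\gg T|Z|$. Since $\delta^2T\ge1$, the hypothesis holds for $j=1,2,4$.

An element of $\bigwedge^3E$ is an integral functional on $E$, that is, a bilinear form $\mathsf B(u,v)=u^{\mathsf T}(\sigma I+Z)v$, with $Z\in\mathfrak{sl}_2$, which is integral on $\lat$. If the hypothesis fails with a small constant $c$, there is a nonzero such form with
\[
|\sigma|\ll c\delta^{-3},\qquad|Z|\ll c\delta/T.
\]
On $\mathcal M$ we then have $|\mathsf B(u,v)|\le|\sigma|\epsilon+4T|Z|<1$, so $\mathsf B(u,v)=0$. The integer $\mathsf B(e_1,e_2)-\mathsf B(e_2,e_1)$, for a basis $e_1,e_2$ of $\lat$, is $O(|Z|)$, so $\mathsf B$ is symmetric. Also $|\sigma|\gg1$, because $\mathsf B\neq0$. The primitive positive multiple $Q$ of $\mathsf B(\xi,\xi)$ satisfies (b) with the error $1/T$.

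Finally, since $\#\mathcal M>8$, two pairs give linearly independent symmetric tensors $uv^{\mathsf T}+vu^{\mathsf T}$. They span the kernel of $Q$, viewed as a functional on symmetric tensors. They have length $O(T)$ and trace $O(\epsilon)$, and their wedge product has length $\gg1$. So the trace is $O(\epsilon T)$ on unit vectors of this kernel, which gives the error $\epsilon T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pairs}]
The vectors $\xi-\eta$ and $\xi+\eta$ are nonzero and have inner product $|\xi|^2-|\eta|^2$. They are $Q$-orthogonal exactly when the pair is resonant. Restrict their lengths to dyadic ranges $U\ll\rho$ and $V\ll\sqrt X$. Write them as $au$ and $bv$, with $u,v$ primitive and of dyadic lengths $A\ll U$, $B\ll V$. There are $O(UV/T)$ choices of $(a,b)$, and $(u,v)\in\mathcal M$ with $\epsilon=4YT/(UV)$. By \eqref{trivial}, the block $(U,V)$ contributes
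\[
\ll UV\sum_{A,B}\Big(\epsilon+\frac{\min(A,B)}{\max(A,B)}\Big)\ll UV(Y+\log X).
\]
This proves the first claim. For the second it allows us to assume that $Y\le\log X$ and $UV\ge X^{9/10}$.

Take $\delta=\max(\epsilon^{1/4},T^{-1/2},(\log X)^{-4})$. In case (b) of the lemma, the form has discriminant $O((\log X)^{24})$, and $\min(1/T,\epsilon T)\ll(Y/UV)^{1/3}\le X^{-1/4}$. It is therefore the approximant, and all the corresponding pairs are resonant. So the non-resonant pairs in the block number
\[
\ll UV\sum_{A,B}\big(\epsilon+\epsilon^{1/8}+T^{-1/4}+(\log X)^{-2}\big)\ll YUV .
\]
Summing over $U$ and $V$ completes the proof.
\end{proof}

\section{Lattice points on rational ellipses}\label{sec:arith}

In this section $Q$ is the approximant at height $X$. We call a prime $p\nmid2D$ \emph{split} or \emph{inert} according as $(\frac{-D}p)=1$ or $-1$. The functions $\omega$ and $\Omega$ count only split prime factors, without and with multiplicity.

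We will also identify $\lat$ with an invertible ideal $\fa\subset\C$ of the order of discriminant $-D$, so that $Q(\xi)$ is the norm of the ideal $\xi\fa^{-1}$; see \cite[\S7]{Cox}. The class number satisfies $h\ll\sqrt D\log D$.

\subsection{Sieve estimates}
Apply the Siegel--Walfisz theorem to the primes above $\exp(D^{\eps/2})$, and estimate the smaller primes trivially. This gives, uniformly in $Z\ge3$,
\begin{equation}\label{SW}
\Big|\sum_{p\le Z\text{ split}}\frac2p-\log\log Z\Big|\le\eps\log D+O_\eps(1).
\end{equation}

\begin{lemma}\label{sieve}
Fix $0<y<1$. Let $f\in\Z[m_1,m_2]$ have $2p-1$ zeros modulo each split prime $p$, and let $\mathcal R$ be a box with sides at least $Z\ge1$. Then
\[
\sum_{m\in\mathcal R\cap\Z^2}y^{\omega(f(m))}\ll D^\eps(\log2Z)^{y-1}\operatorname{area}(\mathcal R).
\]
\end{lemma}

\begin{proof}
Put each split prime $p\le Z^{1/10}$ into a set $\mathcal S$ independently, with probability $1-y$. Then $y^{\omega(n)}$ is at most the probability that no prime of $\mathcal S$ divides $n$. For each $\mathcal S$, the upper bound sieve \cite[Chapter 6]{IK} leaves $O(\operatorname{area}(\mathcal R)\prod_{p\in\mathcal S}(1-1/p)^2)$ points. The expectation of the product is $\ll\exp(-(1-y)\sum2/p)$, the sum being over split $p\le Z^{1/10}$. Now use \eqref{SW}.
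\end{proof}

\begin{lemma}\label{turan}
For fixed $\eps>0$, only $o(X)$ vectors with $|\xi|^2\le10X$ have $\Omega(Q(\xi))>(1+\eps)\ell$.
\end{lemma}

\begin{proof}
Primes above $X^{1/10}$ contribute $O(1)$ to $\Omega(Q(\xi))$. A sublattice of index $d$ has $10\pi X/d+O(\sqrt X)$ points in the disc. For split $p$, the condition $p^j\mid Q(\xi)$ defines a union of $j+1$ sublattices of index $p^j$. Hence repeated primes contribute $O(1)$ on average. By Tur\'an's computation, the number of split $p\le X^{1/10}$ dividing $Q(\xi)$ has mean $\sum 2/p+O(1)$ and variance $O(\ell)$. The mean is $(1+o(1))\ell$ by \eqref{SW}, and Chebyshev's inequality applies.
\end{proof}

\subsection{Resonant pairs}
\begin{proposition}\label{resonant}
Fix $0<y<1$. The resonant pairs with $\xi\ne\pm\eta$, $|\xi|^2\le10X$ and $|\xi-\eta|\le\rho$ can be divided into $O(\rho\sqrt X)$ \emph{short} pairs and a set of \emph{long} pairs satisfying
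\begin{equation}\label{long}
\sum_{(\xi,\eta)}y^{\Omega(Q(\xi))}\ll D^{-1/2+\eps}(\log X)^{2y-1}\rho\sqrt X .
\end{equation}
On a rational torus, \eqref{long} holds with the short pairs included.
\end{proposition}

\begin{proof}
Identify $\lat$ with $\Z^2$ and write $2Q(u)=u^{\mathsf T}Su$, so that $\det S=D$. As before, $\xi-\eta=au$ and $\xi+\eta=bv$, with $u,v$ primitive and $a,b\ge1$. The greatest common divisor $g$ of the entries of $Su$ divides $D$. Orthogonality means that $v=\pm JSu/g$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Therefore
\[
|v|\asymp\frac{\sqrt D\,|u|}g,\qquad Q(v)=\frac{DQ(u)}{g^2},\qquad4g^2Q(\xi)=Q(u)(g^2a^2+Db^2).
\]
In particular $\Omega(Q(\xi))\ge\omega(Q(u))+\omega(g^2a^2+Db^2)$. The elementary divisors of $S$ are $(1,D)$ or $(2,D/2)$. So $\lat_g=\{u:g\mid Su\}$ has index at least $g/2$, and it contains $g\Z^2$. We call the pair short if $|u|<D^2$.

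For long pairs, fix $g$ and a dyadic range $|u|\asymp A\ge D^2$. Split $\lat_g$ into at most $2g$ classes modulo $g$. Each is parametrized by a box with sides $\asymp A/g\ge A^{1/2}$, so Lemma~\ref{sieve} gives
\[
\sum_uy^{\omega(Q(u))}\ll D^\eps\,\frac{A^2}g(\log2A)^{y-1}.
\]
The pair $(a,b)$ lies in a box of area $\ll\rho\sqrt Xg/(\sqrt DA^2)$ whose shorter side is $Y_g/A$, where $Y_g\asymp\min(\rho,g\sqrt{X/D})$. We apply Lemma~\ref{sieve} to $g^2a^2+Db^2$ and sum over $A$ and $g$. The left side of \eqref{long} is then
\[
\ll D^{-1/2+2\eps}\rho\sqrt X\sum_{g\mid D}\ \sum_{\substack{A\le Y_g\\ \text{dyadic}}}(\log2A)^{y-1}\Big(\log\frac{2Y_g}A\Big)^{y-1}.
\]
The inner sum is $O((\log X)^{2y-1})$, and \eqref{long} follows.

The number of short pairs is $\ll\rho\sqrt X\sum1/T$, where the sum is over the short $(u,v)$ and $T=|u||v|$. Let $(q_1,q_2,q_3)$ be the coefficient vector of $Q$, which is primitive and of length $\asymp\sqrt D$. The integer vectors $(2u_1v_1,u_1v_2+u_2v_1,2u_2v_2)$ are orthogonal to it and have length $O(T)$. Two independent ones have cross product of length $\gg\sqrt D$. Hence at most $8$ pairs $(u,v)$ have $T\le cD^{1/4}$, for a small $c>0$, and these contribute $O(1)$. For given $g$ and $A$, the lattice $\lat_g$ contains $O(1+A^2/g)$ primitive vectors of length $\asymp A$, and $T\asymp\sqrt DA^2/g$. So the remaining pairs contribute $O(D^{-1/4})$ for each of the $O(D^\eps)$ choices of $g$ and $A$. Thus $\sum1/T\ll1$.

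On a rational torus there are finitely many short $u$. By Lemma~\ref{sieve}, each contributes $O((\log X)^{y-1}\rho\sqrt X)$ to \eqref{long}.
\end{proof}

\subsection{Multiplicities on a rational torus}
\begin{lemma}\label{typical}
Let the torus be rational, and let $\rho$ be given. For all but $o(X/\sqrt{\log X})$ of the norms $n\in[X,2X]$ we have
\[
r_\lat(n)=(\log X)^{\frac12\log2+o(1)},
\]
and the circle $|\xi|^2=n$ carries at most $(\log X)^{\log2+o(1)}\rho/\sqrt X$ pairs $\xi\ne\pm\eta$ with $|\xi-\eta|\le\rho$.
\end{lemma}

\begin{proof}
Let $\omega_1(m)$ be the number of split primes dividing $m$ exactly once. Inert primes divide the values of $Q$ to even powers. The standard upper bound for sums of nonnegative multiplicative functions \cite[Theorem 01]{HT} shows that the sums of $y^{\Omega(m)}$ and $y^{\omega_1(m)}$ over the values $m\le x$ of $Q$ are $O(x(\log x)^{y/2-1})$, for fixed $0<y<2$. Taking $y=1\pm\eps$, we see that $\Omega$ and $\omega_1$ are both $(\frac12+o(1))\ell$ at $m=n/t$, apart from $o(X/\sqrt{\log X})$ norms $n$.

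For $y=1/4$ the right side of \eqref{long} is $O(\rho\sqrt X/\sqrt{\log X})$. Markov's inequality gives the bound for pairs. Its case $\rho=10\sqrt X$ gives the upper bound for $r_\lat(n)$.

For the lower bound let $Q(\xi)=m$. Above each split $p\,\|\,m$ there is one prime ideal dividing $\xi\fa^{-1}$. If a product of some of these ideals is principal, say equal to $(\gamma)$, then $\xi\bar\gamma/\gamma\in\fa$ is another solution, and different products give different solutions. From each ideal class choose any subset of our prime ideals whose cardinality is divisible by $h$. This produces $\gg_h2^{\omega_1(m)}$ principal products.
\end{proof}

\subsection{Angular distribution}
The next result is needed only in \S\ref{sec:liouville}. Measure angles in the metric $Q$, and divide $\R/\pi\Z$ into $M$ equal arcs $I$, with any convention for the endpoints. Let $N(n)$ be the number of solutions of $Q(\xi)=n$, and $N_I(n)$ the number with angle in $I$.

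\begin{proposition}\label{angles}
Suppose that $D>4$ and $M\sqrt D\le(\log X)^{\log2-\eps}$. Then
\[
\sum_{n\le2X/t}\ \sum_I\Big|N_I(n)-\frac{N(n)}M\Big|\ll X\ell^{-4}.
\]
Moreover $N(Q(\xi))\ge M(\log X)^{\eps/2}$ for all but $O(X\ell^{-4})$ vectors with $tQ(\xi)\le2X$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of split primes between $(\log X)^2$ and $z=X^{1/\ell^4}$, and put $V=\prod_{p\in\mathcal P}(1-1/p)^2$. By \eqref{SW}, $\sum_{p\in\mathcal P}2/p=(1+o(1))\ell$. Let $d$ be the $\mathcal P$-part of $Q(\xi)$. Counting points in sublattices, we see that $d$ is squarefree for all but $O(X/\log X)$ vectors, and that the mean of $\log d$ over the others is $O(\log z)$. After discarding $O(X\ell^{-4})$ vectors, we may assume that $d$ is squarefree and $d\le X^{1/10}$.

Write $\xi\fa^{-1}=\fd\mathfrak c$, where $\fd$ has norm $d$. By the upper bound sieve in the lattice $\fa\fd$, a given $\fd$ arises from
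\begin{equation}\label{kubilius}
\ll\frac Xd\prod_{p\in\mathcal P,\ p\nmid d}\Big(1-\frac1p\Big)^2\ll\frac{XV}d
\end{equation}
vectors. The solutions of $Q(\xi)=n$ with a given $\mathfrak c$ form a \emph{family}. It contains two vectors $\pm\xi$ for each ideal $\fd$ of norm $d$ in the class $C$ inverse to that of $\fa\mathfrak c$. We call $(d,C)$ the type of the family.

For $m\in\Z$ there are $h$ unitary characters $\psi$ of the ideals prime to the conductor with $\psi((\gamma))=(\gamma/|\gamma|)^{2m}$. For any one of them, put
\[
S_m(d,C)=\Big|\sum_{\fd\in C,\ \mathrm N\fd=d}\psi(\fd)\Big| .
\]
Then a family of type $(d,C)$ has $2S_0$ vectors, and its Weyl sum $\sum e^{2im\theta}$ has modulus $2S_m$. By Parseval's identity on the class group, and since $\psi(\fp)\psi(\bar\fp)=1$,
\[
\sum_d\frac1d\sum_CS_m(d,C)^2=\frac1h\sum_\psi\prod_{p\in\mathcal P}\Big(1+\frac{2+\psi^2(\fp)+\psi^2(\bar\fp)}p\Big),
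\]
where $d$ runs over all squarefree products of primes of $\mathcal P$, and $(p)=\fp\bar\fp$.

Let $1\le m\le M'=\lfloor M\ell^4\rfloor$. Then $\psi^2$ is a Hecke character of nontrivial infinity type whose analytic conductor is $(\log X)^{O(1)}$. The standard bound for its $L$-function (see \cite[Chapter 5]{IK}) gives $L(1+1/\log z,\psi^2)\ll\ell^{O(1)}$. The Euler factors at primes below $(\log X)^2$ change this by a factor $\ell^{O(1)}$, and those at larger primes outside $\mathcal P$ by a bounded factor. Consequently
\begin{equation}\label{rankin}
V\sum_d\frac1d\sum_CS_m(d,C)^2\ll\ell^{O(1)}.
\end{equation}

Call a type \emph{good} if
\[
\omega(d)\ge\Big(1-\frac\eps4\Big)\ell,\qquad S_0\ge\frac{2^{\omega(d)}}{h\ell^4},\qquad\sum_{1\le m\le M'}S_m^2\le\frac{S_0^2}{\ell^{12}}.
\]
By \eqref{kubilius}, the families of type $(d,C)$ contain $O(XVS_0/d)$ vectors in total. Note that $\sum_CS_0=2^{\omega(d)}$ and $V\sum_d2^{\omega(d)}/d\le1$. So the first condition fails for $O(X(\log X)^{-c})$ vectors, for some $c>0$, by Chernoff's bound. The second fails for $O(X\ell^{-4})$ vectors. If only the third fails, then
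\[
S_0\le\ell^{16}h\,2^{-(1-\eps/4)\ell}\sum_{1\le m\le M'}S_m^2 .
\]
By \eqref{rankin} this accounts for $\ll X\ell^{O(1)}Mh\,2^{-(1-\eps/4)\ell}\ll X(\log X)^{-\eps/2}$ vectors. Thus all but $O(X\ell^{-4})$ vectors lie in families of good type.

Such a family has $S_0\ge M(\log X)^{\eps/2}$, which proves the second assertion. For the first, bound the indicator of each arc above and below by Selberg's polynomials of degree $M'$ \cite[Chapter 1]{Mont}, whose coefficients are $O(1/M)$. By Cauchy--Schwarz and the large sieve for $M$ equally spaced points, the sum over $I$ of the discrepancies of the family is
\[
\ll\frac M{M'}S_0+\Big(\frac{M'}M\sum_{1\le m\le M'}S_m^2\Big)^{1/2}\ll S_0\ell^{-4}.
\]
It remains to sum over the families.
\end{proof}

\section{The norm of $G_\lambda$}

We write
\[
w_\lambda=\frac1{\|G_\lambda\|}=F'(\lambda)^{-1/2},\qquad a_\lambda(\xi)=\frac{w_\lambda}{|\xi|^2-\lambda},
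\]
so that the $a_\lambda(\xi)$ are the Fourier coefficients of $g_\lambda$. The $g_\lambda$ are orthonormal, so Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_{\lambda\in\Lambda}\Big|\sum_\xi a_\lambda(\xi)\sigma(\xi)\Big|^2\le\sum_\xi|\sigma(\xi)|^2,\qquad\text{and so}\qquad\sum_{\lambda\in\Lambda}a_\lambda(\xi)^2\le1 .
\end{equation}

\begin{lemma}\label{norm}
On any torus, $\sum_{\lambda\in\Lambda\cap[X,2X]}w_\lambda^2\ll X/(\log X)^2$.
\end{lemma}

\begin{proof}
Partial summation in \eqref{weyl} gives $F(iX)=-\pi\log X+O(1)$. Hence $\Im(-1/F(iX))\ll(\log X)^{-2}$. The function $-1/F$ maps the upper half-plane to itself and has polar part $w_\lambda^2/(\lambda-z)$ at $\lambda\in\Lambda$. Its Herglotz representation gives $\Im(-1/F(iX))\ge\sum_\lambda w_\lambda^2X/(\lambda^2+X^2)$.
\end{proof}

On a rational torus we need the order of magnitude of an individual $w_\lambda$.

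\begin{lemma}\label{normrat}
Let the torus be rational, and let $n$ be the first norm above $\lambda$. For almost all $\lambda$,
\[
n-\lambda\sim\frac{r_\lat(n)}{\pi\log X},\qquad w_\lambda^2\sim\frac{r_\lat(n)}{(\pi\log X)^2},\qquad\sum_{0<|m-n|\le2H}\frac{r_\lat(m)}{|m-n|}\le(\log X)^{0.6}.
\]
\end{lemma}

\begin{proof}
The norms lie in $t\Z$. For $n\in t\Z\cap[X,2X]$ consider
\[
\Sigma_1=\sum_{0<|m-n|\le2H}\frac{r_\lat(m)}{|m-n|},\qquad
\Sigma_2=\sum_{m\ne n}\frac{r_\lat(m)}{(m-n)^2},\qquad
\Sigma_3=\sum_{\substack{m\le4X\\m\ne n}}\frac{r_\lat(m)}{m-n}.
\]
By \eqref{weyl}, the means of $\Sigma_1$ and $\Sigma_2$ over $n$ are $O(\ell)$ and $O(1)$. By Hilbert's inequality and Proposition~\ref{pairs}, $\sum_n\Sigma_3^2\ll\sum_{m\le4X}r_\lat(m)^2\ll X\log X$. So apart from $O(X\ell(\log X)^{-0.6})$ values of $n$, we have
\[
\Sigma_1,\Sigma_2\le(\log X)^{0.6},\qquad|\Sigma_3|\le(\log X)^{0.8}.
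\]
By \eqref{count} this holds for almost all norms, and we may also assume the conclusion of Lemma~\ref{typical}. For real $z$ with $0<|z-n|\le t/2$ we get
\[
F(z)-\frac{r_\lat(n)}{n-z}=\Sigma_3-\pi\log X+O(1+\Sigma_2)=-(\pi+o(1))\log X .
\]
Since $r_\lat(n)=o(\log X)$, the function $F$ has a zero in $(n-t/2,n)$, at the stated distance from $n$. Finally, $F'(\lambda)=r_\lat(n)/(n-\lambda)^2+O(\Sigma_2)$, and the first term dominates.
\end{proof}

\section{Truncation}

For $f=\sum c(\xi)e^{i\langle\xi,x\rangle}\in L^2(\TT^2)$ and a disc $B$, put
\[
\|f\|_B^2=\frac1{\operatorname{area}B}\int_B|f|^2,\qquad P_\rho(f)=\sum_{0<|\xi-\eta|\le\rho}|c(\xi)c(\eta)| .
\]
If $B$ has radius $r\ge1/\rho$, then
\begin{equation}\label{local}
\big|\,\|f\|_B^2-\|f\|^2\big|\ll\frac{\|f\|^2}{\rho r}+P_\rho(f).
\end{equation}
Indeed, the indicator of $B$ lies between two functions with spectrum in $\{|\zeta|\le\rho\}$ whose difference has integral $O(r/\rho)$; see \cite{HV,CGT}. Their Fourier transforms are $O(r^2)$, and integrating them against $|f|^2$ gives \eqref{local}.

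Let $g_\lambda^{\rm far}$ be the part of the Fourier series of $g_\lambda$ with $||\xi|^2-\lambda|>H$.

\begin{lemma}\label{far}
Let $\rho\le\sqrt X$ and $K\ge1$. Then
\[
\|g_\lambda^{\rm far}\|^2+P_\rho(g_\lambda^{\rm far})\ll Kw_\lambda^2(\log X)^2\frac\rho{\sqrt X}
\]
outside a proportion $O(K^{-1/2})$ of $\Lambda\cap[X,2X]$ if the torus is irrational, and outside a proportion $O((\ell/K)^{1/2})$ if it is rational.
\end{lemma}

\begin{proof}
The left side is at most $4w_\lambda^2\Phi(\lambda)$, where
\[
\Phi(x)=\sum_{|\xi-\eta|\le\rho}\frac1{\big(H+||\xi|^2-x|\big)\big(H+||\eta|^2-x|\big)}.
\]
For $x\le3X$, the pairs having a norm above $10X$ contribute $\ll\rho^2\sum_{|\xi|^2>X}|\xi|^{-4}\ll\rho^2/X$. Any other term has integral $O(\log(2+Y/H)/(H+Y))$ over $\R$, where $Y=||\xi|^2-|\eta|^2|$. We treat $\xi=\pm\eta$ separately and apply the first part of Proposition~\ref{pairs} in dyadic ranges of $Y$. This gives
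\[
\int_X^{3X}\Phi(x)\,dx\ll\rho^2+\frac XH+(\log X)^2\rho\sqrt X\ll(\log X)^2\rho\sqrt X .
\]
Cover $[X,2X]$ by consecutive intervals $I$ of length $H$. On each of them $\Phi$ varies by a factor of at most $4$. So $\Phi\le K(\log X)^2\rho/\sqrt X$ outside $O(X/(KH))$ intervals. By Cauchy--Schwarz and \eqref{count}, it now suffices to show that $\sum_I\#(\Lambda\cap I)^2$ is $O(XH)$ in the irrational case and $O(X\ell)$ in the rational case.

The first bound follows from interlacing and Proposition~\ref{pairs}. For the second, it is enough to show that for each $1\le j\ll H$ there are $O(X\ell/\log X)$ integers $m\ll X$ such that $Q$ represents both $m$ and $m+j$. Consider the inert primes between $(\log X)^2$ and $X^{1/10}$. There are $O(X/(\log X)^2)$ values of $m$ for which the square of such a prime divides $m$ or $m+j$. The remaining $m$ avoid two residue classes modulo each of these primes, and the upper bound sieve gives the claim.
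\end{proof}

We will split the other terms of $g_\lambda$ into a core and a middle part.

\begin{lemma}\label{criterion}
Suppose that $\rho R/\sqrt\lambda\to\infty$, and that the Fourier series of $g_\lambda$ is partitioned as $g_\lambda^{\rm core}+g_\lambda^{\rm mid}+g_\lambda^{\rm far}$. Suppose also that the three quantities
\[
P_\rho(g_\lambda^{\rm core}),\qquad\sum_{\xi\ \rm mid}|a_\lambda(\xi)|,\qquad\|g_\lambda^{\rm far}\|^2+P_\rho(g_\lambda^{\rm far})
\]
tend to zero. Then $\E_\lambda(R)\to0$.
\end{lemma}

\begin{proof}
The middle part tends to zero uniformly, and $\|g_\lambda^{\rm core}\|\to1$. By \eqref{local}, $\|g_\lambda^{\rm far}\|_B\to0$ and $\|g_\lambda^{\rm core}\|_B\to1$, uniformly over discs of radius at least $R/\sqrt\lambda$. Apply the triangle inequality for $\|\cdot\|_B$.
\end{proof}

\section{Proof of Theorem~\ref{main}: equidistribution}

It suffices to show that $\E_\lambda(R)=o(1)$ for almost all $\lambda\in[X,2X]$, where $R$ now denotes the infimum of $R(\lambda)$ on $[X,2X]$. Taking the union over $X=2^j$ then gives a set of density one. Since $\E_\lambda(R)$ decreases with $R$, we may assume that $R\le\log X$.

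\subsection{Rational tori}
Let $R=(\log X)^k$, and fix $k'$ with $\frac12\log2<k'<k$. Put $\rho=\sqrt X(\log X)^{-k'}$. Let $n$ be the first norm above $\lambda$, and take the circle $|\xi|^2=n$ as the core. For almost all $\lambda$, Lemmas~\ref{typical} and~\ref{normrat} give
\[
w_\lambda^2=(\log X)^{\frac12\log2-2+o(1)},\qquad P_\rho(g_\lambda^{\rm core})\le(\log X)^{\frac12\log2-k'+o(1)},
\]
because the core coefficients are at most $r_\lat(n)^{-1/2}$. The middle sum is $O(w_\lambda(\log X)^{0.6})=o(1)$. Lemma~\ref{far} with $K=\ell^2$ bounds the far term by $(\log X)^{\frac12\log2-k'+o(1)}$. By Lemma~\ref{criterion}, $\kappa\le\frac12\log2$.

\subsection{Irrational tori}
Assume either that $\beta<1/\log2$ and $R\to\infty$, or that $R=(\log X)^k$ with $k>\max(0,\log2-1/\beta)$. Fix a small $\eps\le1/200$. Let $\mathcal B$ be the set of $\xi$ with $|\xi|^2\le10X$ and $\Omega(Q(\xi))>(1+\eps)\ell$. If there is no approximant, we take $\mathcal B$ to be empty and omit all terms involving $Q$ below. By Lemma~\ref{turan}, $\#\mathcal B=o(X)$. Choose $K\to\infty$ so slowly that
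\[
K\le\min(\ell,R^{1/4}),\qquad K^3\,\#\mathcal B=o(X),
\]
and put $\rho=K\sqrt X/R$. We take as the core the vectors $\xi\notin\mathcal B$ with $||\xi|^2-\lambda|\le1$.

\emph{The far part.} By Lemma~\ref{norm} and \eqref{count}, almost all $\lambda$ satisfy
\begin{equation}\label{wsmall}
w_\lambda^2\le K/(\log X)^2 .
\end{equation}
Lemma~\ref{far} then bounds the far term by $O(K^3/R)=o(1)$, for almost all $\lambda$.

\emph{The core.} By \eqref{bessel} and Cauchy--Schwarz, $\sum_\lambda|a_\lambda(\xi)a_\lambda(\eta)|\le1$. So $\sum_{X\le\lambda\le2X}P_\rho(g_\lambda^{\rm core})$ is at most the number of pairs in $\mathcal C(\rho,2)$ with $\xi\notin\mathcal B$. By Proposition~\ref{pairs}, and Proposition~\ref{resonant} with $y=1/2$, this number is
\[
\ll\frac{KX}R\Big(1+D^{-1/2+\eps}(\log X)^{(1+\eps)\log2}\Big).
\]
We use \eqref{Dlower} with $b$ close to $\beta$, or just $D\ge1$ if $\beta=\infty$. For small $\eps$, the bracket is $O(1)$ under our first assumption, and $O((\log X)^{k'})$ with some $k'<k$ under the second. Hence the sum is $o(X)$, and $P_\rho(g_\lambda^{\rm core})=o(1)$ for almost all $\lambda$.

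\emph{The middle part.} Choose a vector $\xi_\lambda$ whose norm is the last one below $\lambda$. The map $\lambda\mapsto\xi_\lambda$ is injective, so we may avoid any set of $o(X)$ vectors. We claim that almost all $\lambda$ have the following properties.
\begin{itemize}
\item[(a)] $\lambda-|\xi_\lambda|^2\le K$ and $\xi_\lambda\notin\mathcal B$.
\item[(b)] $\sum_\eta\big(1+||\eta|^2-|\xi_\lambda|^2|\big)^{-1}\ll(\log X)^{0.8}$, where the sum is over $||\eta|^2-|\xi_\lambda|^2|\le2H$.
\item[(c)] At most $K^2$ non-resonant pairs $(\xi_\lambda,\eta)$ lie in $\mathcal C(10\sqrt X,K+1)$.
\item[(d)] $\sum_{\eta\in\mathcal B}a_\lambda(\eta)^2\le K^{-3}$.
\end{itemize}
Property (a) holds because the intervals $(|\xi_\lambda|^2,\lambda)$ are disjoint. In (b), the non-resonant terms have mean $O(\ell)$ by Proposition~\ref{pairs}. The resonant pairs with $\xi\notin\mathcal B$ number $O(X(\log X)^{0.7})$ in total, by Proposition~\ref{resonant} with $y=1/2$ and $\rho=10\sqrt X$. So (b) follows from Markov's inequality. In the same way, (c) follows from Proposition~\ref{pairs} and (d) from \eqref{bessel}.

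By \eqref{wsmall}, (a) and (b), the vectors with $1<||\eta|^2-\lambda|\le H$ contribute $O(K^{3/2}(\log X)^{-0.2})$ to the middle sum. The other middle vectors lie in $\mathcal B$ and have $||\eta|^2-\lambda|\le1$. They are not resonant with $\xi_\lambda$, since $\xi_\lambda\notin\mathcal B$. By (c), (d) and Cauchy--Schwarz they contribute at most $K^{-1/2}$.

Lemma~\ref{criterion} now proves (iii) and the upper bound in (ii).

\section{Proof of Theorem~\ref{main}: below the critical scale}

\subsection{Rational tori}
Here the mass piles up around the scatterer. The Fourier series of $G_\lambda-\Re G_i$ converges absolutely, and by \eqref{F} its value at $0$ is $c_0\tan(\phi/2)$. Hence
\[
G_\lambda(x)=-2\pi\log|x|+C_\phi+o(1)\qquad(x\to0),
\]
with $C_\phi$ independent of $\lambda$. The mean of $G_\lambda$ over a small circle $|x|=s$ solves Bessel's equation in $s$. Matching the behaviour at $s=0$ shows that it equals
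\[
-\pi^2Y_0(s\sqrt\lambda)+\big(\pi\log\lambda+O(1)\big)J_0(s\sqrt\lambda).
\]
For $R\ge1$ we have $\int_0^RJ_0(s)^2s\,ds\asymp R$ and $\int_0^RY_0(s)^2s\,ds\ll R$. Let $B=B(0,R/\sqrt\lambda)$ with $R=(\log\lambda)^k$. By Cauchy--Schwarz on each circle and Lemmas~\ref{typical} and~\ref{normrat}, almost all $\lambda$ satisfy
\[
\|g_\lambda\|_B^2\gg\frac{w_\lambda^2(\log\lambda)^2}R=(\log X)^{\frac12\log2-k+o(1)} .
\]
This tends to infinity when $k<\frac12\log2$, which completes the proof of (i).

\subsection{Irrational tori}\label{sec:liouville}
Suppose that $0<k<\log2-1/\beta$, and fix $b<\beta$ with $k+1/b<\log2$. For infinitely many $q$ there is $(p_1,p_2)\in\Z^2$ within $\exp(-q^b)$ of $q\alpha$. Put $X=\exp(q^b/10)$. The primitive multiple $Q$ of $qm_1^2+p_1m_1m_2+p_2m_2^2$ is the approximant at height $X$. It has $\sqrt D\ll(\log X)^{1/b}$, and $D\to\infty$ with $q$. We will show that, for some $c>0$ and all large such $X$,
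\begin{equation}\label{goal}
\#\{\lambda\in\Lambda\cap[X,2X]:\ \E_\lambda((\log\lambda)^k)\ge c\}\gg X .
\end{equation}
This rules out equidistribution along a set of density one, and so completes the proof of (ii).

\medskip\noindent\emph{Step 1: Clusters.}
For suitable $t$ and suitable orthonormal coordinates,
\[
tQ(\xi)=\frac{\xi_1^2}{1+\tau}+\frac{\xi_2^2}{1-\tau},\qquad0<\tau\ll X^{-10}.
\]
Take $n$ with $X+1\le tn\le2X-1$. The $N=N(n)$ solutions of $Q(\xi)=n$ form a \emph{cluster}. They can be written as
\begin{gather*}
\xi=\sqrt{tn}\,\big(\sqrt{1+\tau}\cos\theta,\ \sqrt{1-\tau}\sin\theta\big),\\
|\xi|^2=tn+W\cos2\theta,\qquad W=\tau tn\ll X^{-9}.
\end{gather*}
Define the \emph{folded angle} $\vartheta_\xi\in[0,\pi/2]$ by $\cos2\vartheta_\xi=\cos2\theta$. Let $m\ge N/4$ be the number of distinct folded angles in the cluster. All norms outside the cluster are at distance $\gg D^{-1/2}$ from $tn$. So there are $m-1$ new eigenvalues between the norms of the cluster, and we write them as $\lambda=tn+W\cos2\vartheta$ with $0<\vartheta<\pi/2$. For $\xi$ in the cluster,
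\begin{equation}\label{coef}
a_\lambda(\xi)=\frac s{N(\cos2\vartheta_\xi-\cos2\vartheta)},\qquad s=s(\lambda)=\frac{Nw_\lambda}W .
\end{equation}
Since $|a_\lambda(\xi)|\le1$, we have $w_\lambda\le2W$. The terms of $g_\lambda$ outside the cluster therefore have squared $L^2$-norm $O(W^2XD)=o(X^{-2})$. They are negligible on every disc of radius $\gg X^{-1/2}$. Likewise, multiplying $F(\lambda)=0$ by $w_\lambda$ gives
\begin{equation}\label{sumzero}
\sum_{\xi\in\text{cluster}}a_\lambda(\xi)=O(WX\sqrt D)=o(1).
\end{equation}

\medskip\noindent\emph{Step 2: Typical eigenvalues.}
Let $K$ be a large absolute integer, and let $M\sim2(\log X)^k$ be a multiple of $K$. We test equidistribution on discs of radius $r=M/\sqrt\lambda$. Divide $[0,\pi/2]$ into $M$ equal \emph{windows}, and group them into \emph{blocks} of $K$ consecutive windows. Let $\nu_iN/M$ be the number of points of the cluster whose folded angle lies in window $i$. By Proposition~\ref{angles} with $2M$ arcs, all but $o(X)$ of the $\asymp X$ vectors under consideration lie in clusters with
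\begin{equation}\label{goodcluster}
N/M\to\infty,\qquad\sum_i|\nu_i-1|\le M\ell^{-2}.
\end{equation}
Fix such a cluster. To prove \eqref{goal}, it is enough to show that at least $m/4$ of its eigenvalues have $\E_\lambda(M)\ge c$.

Put $E_i=\sum_j|\nu_j-1|/(1+|i-j|)$. Then $\sum_iE_i\ll M\ell^{-2}\log M=o(M)$. Call $\lambda$ \emph{typical} if the following hold, where $i$ is the window containing $\vartheta$.
\begin{itemize}
\item[(a)] $1/K\le\vartheta\le\pi/2-1/K$, the window $i$ is neither first nor last in its block, and $E_i\le1$.
\item[(b)] Three distinct folded angles lie within $K/N$ of $\vartheta$.
\end{itemize}
Condition (a) affects $O(M/K)$ windows. By \eqref{goodcluster} and interlacing, these contain $O(N/K)$ eigenvalues. The spans of all triples of consecutive folded angles add up to at most $\pi$, so (b) also fails for $O(N/K)$ eigenvalues. We fix $K$ so that at most $m/16$ eigenvalues are not typical. From now on implied constants may depend on $K$. Let $s_0>0$ be a small constant, chosen in Step 4.

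\medskip\noindent\emph{Step 3: Typical eigenvalues with $s\ge s_0$.}
By (b), and since the cluster is symmetric under $\xi\mapsto-\xi$, there are two of its points $\xi\ne\eta$ in the same closed quadrant whose folded angles are within $K/N$ of $\vartheta$. By \eqref{coef}, both coefficients are at least $s_0/(2K)$ in absolute value. The difference $\zeta=\xi-\eta$ satisfies $r|\zeta|\ll M/N=o(1)$.

A line meets an ellipse at most twice, so the only pairs in the cluster with difference $\zeta$ are $(\xi,\eta)$ and $(-\eta,-\xi)$. Hence the Fourier coefficient of $g_\lambda^2$ at $\zeta$ is $2a_\lambda(\xi)a_\lambda(\eta)+o(1)$. Averaging over discs of radius $r$ multiplies it by $1+o(1)$. It follows that
\begin{equation}\label{case1}
\E_\lambda(M)\ge\frac{s_0^2}{4K^2}.
\end{equation}

\medskip\noindent\emph{Step 4: Typical eigenvalues with $s<s_0$.}
We compute the mass on $B=B(0,r)$. Call a point of the cluster \emph{near} if its folded angle lies in the same block as $\vartheta$, and \emph{remote} otherwise. By (a),
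\[
|\cos2\vartheta_\xi-\cos2\vartheta|\asymp|\vartheta_\xi-\vartheta|,
\]
and a remote point in window $j$ has $|j-i|\ge2$ and $|a_\lambda(\xi)|\ll sM/(N|j-i|)$. Two points at distance at most $1/r$ lie in windows whose indices differ by $O(1)$. So by \eqref{local} with $\rho=1/r$, the remote part of $g_\lambda$ has
\[
\|\cdot\|_B^2\ll s^2\sum_{j\ne i}\frac{\nu_j^2}{(j-i)^2}\ll s^2(1+E_i)^2\ll s^2 .
\]
Also, for a remote point in window $j$,
\begin{align*}
\frac1{\cos2\vartheta_\xi-\cos2\vartheta}&=\frac{-1}{2(\vartheta_\xi-\vartheta)\sin2\vartheta}+O(1)\\
&=\frac{-M}{\pi\sin2\vartheta}\Big(\frac1{j-i}+O\Big(\frac1{(j-i)^2}\Big)\Big)+O(1).
\end{align*}
The sum of $1/(j-i)$ over the remote windows is $O(1)$, because $i/M$ stays away from $0$ and $1$. Using $E_i\le1$ again, we find that the remote coefficients add up to $O(s)$.

Let $c_+$ and $c_-$ be the sums of $a_\lambda(\xi)$ over the near points with $\theta\in(0,\pi/2)$ and $\theta\in(-\pi/2,0)$ respectively. The other near points are the negatives of these. So \eqref{sumzero} gives
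\begin{equation}\label{cplus}
c_++c_-=O(s)+o(1).
\end{equation}
Let $\xi_\pm$ be the points of the ellipse with $\theta=\pm\vartheta$. Replace each near frequency $\xi$ by the one of $\pm\xi_+,\pm\xi_-$ in the same quadrant. On $B$ this changes the corresponding term by
\[
\ll|a_\lambda(\xi)|\,r\sqrt X\,|\vartheta_\xi-\vartheta|\ll sM/N .
\]
There are $O(N/M)$ near points, since $E_i\le1$. Thus on $B$ the near part of $g_\lambda$ equals
\[
2c_+\cos\langle\xi_+,x\rangle+2c_-\cos\langle\xi_-,x\rangle+O(s).
\]
The four frequencies are $\gg\sqrt X$ apart and $r\sqrt X\to\infty$. So the main term has mean square $(2+o(1))(c_+^2+c_-^2)$ on $B$. With \eqref{cplus} we conclude that
\[
\|g_\lambda\|_B=(1+o(1))|c_+-c_-|+O(s)+o(1).
\]
We fix $s_0$ so small that, for large $X$,
\begin{equation}\label{case2}
\E_\lambda(M)\le1/10\quad\Longrightarrow\quad(c_+-c_-)^2\ge4/5 .
\end{equation}

\medskip\noindent\emph{Step 5: Orthogonality.}
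Consider a block containing a typical eigenvalue, and suppose that it contains $m'$ distinct folded angles. Define $\sigma(\xi)=0$ unless $\xi$ is a point of the cluster with folded angle in this block. For such points put $\sigma(\xi)=\operatorname{sign}(\sin2\theta)$ if only two points have that folded angle, and $\sigma(\xi)=0$ if four do. Then $\sum\sigma(\xi)^2\le2m'$.

Since $a_\lambda(\xi)$ depends only on $|\xi|^2$, every eigenvalue in the block satisfies $\sum a_\lambda(\xi)\sigma(\xi)=2(c_+-c_-)$. By \eqref{bessel}, the sum of $(c_+-c_-)^2$ over these eigenvalues is at most $m'/2$. Summing over the blocks, we see that at most $5m/8$ typical eigenvalues have $(c_+-c_-)^2\ge4/5$.

This leaves at least $m-1-m/16-5m/8\ge m/4$ typical eigenvalues. By \eqref{case1} and \eqref{case2}, each of them has $\E_\lambda(M)\ge c=\min(1/10,s_0^2/(4K^2))$. This proves \eqref{goal}, and with it Theorem~\ref{main}. \qed

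\end{document}
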